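\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}\setlist[enumerate]{nosep,label=\textnormal{(\arabic*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bt}[1]{b^{(2)}_{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\supp}{supp}

\title[Splitting the top boundary map]{On splitting the top boundary map of a residually poly-$\Z$ group}
\author{Claude}
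\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher and S\'anchez-Peralta proved that the top-dimensional $L^2$-Betti number of a residually poly-$\Z$ group of finite type vanishes exactly when the kernel of some poly-$\Z$ quotient has smaller rational cohomological dimension. We give a short direct proof, in which a left inverse to the top boundary map is written down over a normal subgroup. It works over every field and extends to residually rationally solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

A normal subgroup that is small in a homological sense tends to force $L^2$-Betti numbers to vanish. For instance, if $G/N$ is infinite and amenable and $\cd_\Q(N)<n$, then $\bt{n}(G)=0$ by a theorem of Gaboriau \cite[Th\'eor\`eme 6.6]{Gab}.

Results in the opposite direction require $G$ to have a good supply of quotients. The model is Kielak's theorem that a non-trivial finitely generated RFRS group with $\bt{1}(G)=0$ virtually fibres \cite{Kie}. In the top dimension, Fisher showed that a RFRS group of finite type whose top $L^2$-Betti number vanishes has a virtual map to $\Z$ with kernel of smaller rational cohomological dimension \cite{Fis}. Fisher and Klinge obtained a dimension drop for residually \{poly-$\Z$ virtually nilpotent\} groups \cite{FK}, and Fisher and S\'anchez-Peralta then treated all residually poly-$\Z$ groups. This note gives a simpler proof of their theorem.

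\begin{thm}[{\cite[Theorem 1.1]{FSP}}]\label{thm:intro}
Suppose that $G$ is residually poly-$\Z$ and of type $\FP(\Q)$, and put $n=\cd_\Q(G)$. Then $\bt{n}(G)=0$ if and only if $G$ has a normal subgroup $N$ with $G/N$ poly-$\Z$ and $\cd_\Q(N)<n$.
\end{thm}

We prove the sharper form \cite[Theorem 4.2]{FSP}, in which the field is arbitrary and $N$ is found in any prescribed residual chain; see Theorem~\ref{thm:main}. At no extra cost, the quotients may be \emph{rationally solvable}, that is, poly-\{torsion-free Abelian\}. In dimension two this gives the following extension of \cite[Corollary 1.2]{FSP}.

\begin{cor}\label{cor:free}
Let $G$ be finitely generated and residually rationally solvable, with $\cd_\Q(G)\leqslant 2$. Then $\bt{2}(G)=0$ if and only if $G$ is free-by-\{rationally solvable\}. If $G$ is residually poly-$\Z$, the quotient can be taken to be poly-$\Z$.
\end{cor}

The proof in \cite{FSP} starts from the theorem of Okun and Schreve that the Hughes-free division ring $\D$ of $k[G]$ is a union of inductive Malcev--Neumann rings \cite[Theorem 5.1]{OS}. It shows that the top cohomology of $G$ vanishes over one of these rings, builds modules over that ring from right orders on $G/N$, and covers each coinduced module by $2^l$ such modules, where $l$ is the Hirsch length of $G/N$.

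We argue with a single matrix instead. If the top Betti number vanishes, then the matrix $A$ of the top boundary map satisfies $AB=I$ for some matrix $B$ over $\D$. Suppose that $\rho$ is a $k[N]$-linear retraction onto $k[G]$ from a ring containing $k[G]$ and the entries of $B$. Then
\[
    w\longmapsto \rho(wB)
\]
splits the boundary map over $k[N]$, so the resolution can be shortened. For $G=\Z$ and $N=\{1\}$, such a retraction is familiar from partial fractions: it sends a rational function to the sum of its polar part at $0$ and its polynomial part at $\infty$. We obtain $\rho$ in general by applying this formula once for each Abelian layer of $G/N$, with the two expansions given by an injective real character and its negative. Orders on $G/N$, Malcev--Neumann modules, coinduction and cohomology play no role, and the Okun--Schreve theorem is not invoked. Beyond textbook algebra, the proof of Theorem~\ref{thm:intro} quotes only the existence of $\D$ and the fact that it computes $L^2$-Betti numbers.

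Two ingredients have precedents. To see that the formula for $\rho$ eventually takes values in $k[G]$, we follow leading coefficients down the chain until they become monomials (Lemmas~\ref{lem:coeff} and~\ref{lem:ladder}). This is the idea behind \cite[Lemma 4.1 and Theorem 5.1]{OS}, and for ordered groups it goes back to Eizenbud and Lichtman \cite{EL}; we prove the little that we need from scratch. The use of two opposite Novikov completions comes from Ranicki's finite domination criterion \cite{Ran}, and was applied to cohomological dimension in \cite[Theorem D]{Fis}. What we add is the retraction, and the observation that it splits the resolution.

Corollary~\ref{cor:free} answers \cite[Question 1.3]{FSP} for the class of rationally solvable groups; for one-relator groups this is due to Linton \cite{Lin}. The general question concerns locally indicable quotients, which suggests the following.

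\begin{q}
Does Theorem~\ref{thm:retract} hold for every normal residual chain with locally indicable quotients $G/N_i$, provided that $\D$ exists?
\end{q}

\section{Preliminaries}

We fix a field $k$. A \emph{normal residual chain} in $G$ is a sequence $G=N_0\geqslant N_1\geqslant\cdots$ of normal subgroups with trivial intersection, and $G$ is \emph{residually $\mathcal C$} if it has such a chain with every $G/N_i$ in the class $\mathcal C$. A group is \emph{rationally solvable} if it has a finite subnormal series with torsion-free Abelian factors, and \emph{poly-$\Z$} if the factors can be taken infinite cyclic. Both classes are closed under subgroups and finite products. Their members are amenable and \emph{locally indicable}, meaning that every non-trivial finitely generated subgroup maps onto $\Z$. Residually rationally solvable groups are therefore locally indicable too.

\begin{defn}
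Let $G$ be locally indicable, and let $\D\supseteq k[G]$ be a division ring generated, as a division ring, by $k[G]$. For $H\leqslant G$, write $\D_H$ for the division subring generated by $k[H]$. We call $\D$ \emph{Hughes-free} if, whenever $H\leqslant G$ is finitely generated and $K\trianglelefteq H$ has infinite cyclic quotient $H/K=\langle tK\rangle$, the powers of $t$ are left linearly independent over $\D_K$.
\end{defn}

Such a ring is unique if it exists \cite{Hug}, and we put $b_n^\D(G)=\dim_\D\h_n(G;\D)$. The next statement collects the facts needed to make sense of these numbers.

\begin{thm}\label{thm:exists}
If $G$ is residually \{locally indicable and amenable\}, then $k[G]$ has a Hughes-free division ring $\D$ \textnormal{\cite[Corollary 1.3]{JZ}}. For $k=\Q$, we have $b_n^\D(G)=\bt{n}(G)$ for all $n$ \textnormal{(\cite{JL}, together with \cite[Lemma 10.28]{Luc})}.
\end{thm}

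For the rest of this section, $\D$ is a Hughes-free division ring for $k[G]$. Let $K\trianglelefteq H\leqslant G$ with $H/K$ torsion-free Abelian, and fix a transversal $T\ni 1$ for $K$ in $H$. Conjugation by $H$ preserves $\D_K$, so $\E=\sum_{t\in T}\D_K\,t$ is a subring of $\D_H$. The following is standard.

\begin{lem}\label{lem:ore}
The sum $\E=\sum_{t\in T}\D_K\,t$ is direct, and $\E$ is an Ore domain whose division ring of fractions is $\D_H$.
\end{lem}

\begin{proof}
Directness and the Ore condition involve finitely many cosets at a time, so to check them we may assume that $H/K$ has a finite basis $t_1K,\dots,t_rK$. Put $H_s=\langle K,t_1,\dots,t_s\rangle$. A left linear relation over $\D_{H_{s-1}}$ among the powers of $t_s$ has its coefficients in $\D_F$ for some finitely generated $F\leqslant H_{s-1}$. It is therefore trivial, by Hughes-freeness applied to $\langle F,t_s\rangle$ and its intersection with $H_{s-1}$. By induction, the monomials $t_1^{e_1}\cdots t_r^{e_r}$ are independent over $\D_K$. Thus the sum is direct and $\E$ is an iterated skew Laurent polynomial ring over $\D_K$. Such a ring is a Noetherian domain, and hence an Ore domain.

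In general, the fractions $q\inv p$ with $p,q\in\E$ and $q\neq0$ now form a division subring of $\D_H$ containing $k[H]$, which must be all of $\D_H$.
\end{proof}

Assume now that $H$ and $K$ are normal in $G$ and that $H/K$ is also countable. By a \emph{character} we mean a homomorphism $\chi\colon H\to\R$ whose kernel is exactly $K$. Characters exist, since $H/K$ embeds in a rational vector space of countable dimension. The \emph{Novikov ring} $\widehat\E^\chi\supseteq\E$ consists of the formal series
\[
    z=\sum_{t\in T}z_t\,t,\qquad z_t\in\D_K,
\]
that have, for each $c\in\R$, only finitely many non-zero terms with $\chi(t)\leqslant c$. If $z\neq0$, there is a unique non-zero term $z_ss$ with $\chi(s)$ least. This is the \emph{leading term} of $z$, and $z_s$ is the \emph{leading coefficient}. Leading terms multiply. Moreover $z=(1-y)z_ss$, where all terms of $y$ have $\chi\geqslant\varepsilon$ for some $\varepsilon>0$, and so
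\begin{equation}\label{eq:geom}
    z\inv=(z_ss)\inv(1+y+y^2+\cdots).
\end{equation}
Hence $\widehat\E^\chi$ is a division ring. By Lemma~\ref{lem:ore}, the inclusion of $\E$ extends uniquely to a ring embedding $\D_H\to\widehat\E^\chi$, written $x\mapsto x^\chi$. The \emph{coefficients} of an element $x\in\D_H$ are the coefficients of all the series $x^\chi$, as $\chi$ ranges over all characters. Its \emph{leading coefficients} are defined in the same way. Below, \emph{invariant} means invariant under conjugation by $G$.

\begin{lem}\label{lem:coeff}
Let $R$ be an invariant subring with $k[K]\subseteq R\subseteq\D_K$, and let $x\in\D_H$ be non-zero.
\begin{enumerate}
    \item\label{it:ring} The elements of $\D_H$ with all coefficients in $R$ form an invariant subring. If it contains $x$, and the leading coefficients of $x$ are units of $R$, then it contains $x\inv$.
    \item\label{it:finite} The element $x$ has only finitely many leading coefficients.
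\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:ring} Since $Rs\cdot Rt\subseteq Rst$, the series with coefficients in $R$ form a subring of each $\widehat\E^\chi$. By \eqref{eq:geom}, this subring contains the inverse of any of its members whose leading coefficient is a unit of $R$. It remains to check invariance. Given $g\in G$, put $\chi'(h)=\chi(g\inv hg)$. Termwise conjugation by $g$ is an isomorphism $\widehat\E^\chi\to\widehat\E^{\chi'}$ that preserves the property of having coefficients in $R$. It takes $x^\chi$ to $(gxg\inv)^{\chi'}$, because it does so for elements of $\E$, and hence for their fractions. Finally, $\chi\mapsto\chi'$ permutes the characters.

\ref{it:finite} Write $x=q\inv p$ with $p,q\in\E$. For every $\chi$, the leading term of $x^\chi$ is $(q_ss)\inv(p_tt)$ for one of the finitely many terms $q_ss$ of $q$ and one of the finitely many terms $p_tt$ of $p$.
\end{proof}

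\section{The retraction}

In this section, $\D$ is a Hughes-free division ring for $k[G]$, and $(N_j)_{j\geqslant0}$ is a normal residual chain whose factors $N_j/N_{j+1}$ are countable, torsion-free and Abelian. Write $\D_j=\D_{N_j}$ and fix transversals $T_j\ni1$ for $N_{j+1}$ in $N_j$. Taking $(H,K)=(N_j,N_{j+1})$ above, each element of $\D_j$ has coefficients in $\D_{j+1}$. Our aim is the following.

\begin{thm}\label{thm:retract}
Every finite subset of $\D$ lies in a subring $S\supseteq k[G]$ that admits, for some $i$, a left $k[N_i]$-linear retraction $\rho\colon S\to k[G]$.
\end{thm}

\begin{defn}
A \emph{ladder} is a sequence of invariant subrings $k[N_j]\subseteq S_j\subseteq\D_j$, for $j\geqslant0$, such that the coefficients of every element of $S_j$ lie in $S_{j+1}$, and $S_j=k[N_j]$ for all large $j$.
\end{defn}

The theorem is the combination of the next two lemmas, with $S=S_0$.

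\begin{lem}\label{lem:rho}
If $(S_j)$ is a ladder and $S_i=k[N_i]$, then for each $j\leqslant i$ there is a left $k[N_i]$-linear retraction $\rho_j\colon S_j\to k[N_j]$.
\end{lem}

\begin{proof}
Let $\rho_i$ be the identity, and suppose that $j<i$ and that $\rho_{j+1}$ has been defined. Choose a character $\chi\colon N_j\to\R$. For $x\in S_j$, write $x^{\chi}=\sum_{t\in T_j}x_t^+t$ and $x^{-\chi}=\sum_{t\in T_j}x_t^-t$, and set
\[
    \rho_j(x)=\sum_{\chi(t)<0}\rho_{j+1}(x_t^+)\,t\;+\sum_{\chi(t)\geqslant0}\rho_{j+1}(x_t^-)\,t .
\]
Both sums are finite by the definition of the Novikov rings, so $\rho_j(x)\in k[N_j]$. The maps $x\mapsto x_t^\pm$ are left $k[N_{j+1}]$-linear, so $\rho_j$ is left $k[N_i]$-linear. If $x\in k[N_j]$, then both series are equal to $x$ and have coefficients in $k[N_{j+1}]$, whence $\rho_j(x)=x$.
\end{proof}

\begin{lem}\label{lem:ladder}
Every finite subset of $\D$ lies in $S_0$ for some ladder $(S_j)$.
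\end{lem}

\begin{proof}
The rings $k[N_j]$ form a ladder, and any finite subset of $\D$ can be reached from $k[G]$ by finitely many ring operations and inversions. It therefore suffices, given a ladder $(S_j)$ and a non-zero $x\in S_0$, to find a ladder $(S_j')$ with $S_0\cup\{x\inv\}\subseteq S_0'$.

Put $X_0=\{x\}$, and let $X_{j+1}$ be the set of leading coefficients of elements of $X_j$. Then $X_j\subseteq S_j\smallsetminus\{0\}$, and $X_j$ is finite by Lemma~\ref{lem:coeff}\ref{it:finite}. Let $S_j'$ be the ring generated by $S_j$ and the $G$-conjugates of the inverses of the elements of $X_j$. By Lemma~\ref{lem:coeff}\ref{it:ring} with $R=S'_{j+1}$, all elements of $S'_j$ have their coefficients in $S'_{j+1}$.

It remains to see that $S_j'=k[N_j]$ for large $j$. Choose $i$ such that $S_j=k[N_j]$ for all $j\geqslant i$, and for such $j$ consider the finite set
\[
    \Delta_j=\{gh\inv : g,h\in\supp(y)\text{ for some }y\in X_j\}\subseteq N_j .
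\]
If $z$ is a leading coefficient of $y\in k[N_j]$, then $\supp(z)\,t\subseteq\supp(y)$ for some $t\in T_j$. Hence $\Delta_{j+1}\subseteq\Delta_j$. As the chain has trivial intersection, $\Delta_j=\{1\}$ for all large $j$. For these $j$, each element of $X_j$ is a non-zero scalar multiple of an element of $N_j$. It is thus already invertible in $k[N_j]$, and $S_j'=k[N_j]$.
\end{proof}

\section{Proof of the main result}

We first put an arbitrary chain into the form used in the previous section.

\begin{lem}\label{lem:refine}
A normal residual chain $(M_i)$ in which every $G/M_i$ is rationally solvable can be refined to a normal residual chain with torsion-free Abelian factors.
\end{lem}

\begin{proof}
The group $Q=M_i/M_{i+1}$ is rationally solvable. Put $Q^{(0)}=Q$, and let $Q^{(s+1)}$ be the kernel of $Q^{(s)}\to\Q\otimes\h_1(Q^{(s)};\Z)$. These subgroups are characteristic and have torsion-free Abelian factors. By induction, $Q^{(s)}$ lies in the $s$th term of any descending subnormal series of $Q$ with torsion-free Abelian factors, so $Q^{(s)}=\{1\}$ for some $s$. Insert the preimages of the $Q^{(s)}$ between $M_i$ and $M_{i+1}$.
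\end{proof}

Recall that if $G$ is of type $\FP(k)$ and $\cd_k(G)=n$, then the trivial module $k$ has a resolution of length $n$ by finitely generated projective $k[G]$-modules. Since poly-$\Z$ groups are countable and rationally solvable, the following theorem contains \cite[Theorem 4.2]{FSP}.

\begin{thm}\label{thm:main}
Let $(N_i)_{i\geqslant0}$ be a normal residual chain in $G$ such that every $G/N_i$ is countable and rationally solvable, and let $\D$ be the Hughes-free division ring of $k[G]$. Suppose that there is a resolution
\[
    0\to P_n\xrightarrow{\ \partial\ }P_{n-1}\to\cdots\to P_0\to k\to0
\]
by projective left $k[G]$-modules with $P_n$ finitely generated. The following are equivalent:
\begin{enumerate}
    \item\label{it:betti} $b_n^\D(G)=0$;
    \item\label{it:drop} $\cd_k(N_i)<n$ for some $i$.
\end{enumerate}
\end{thm}

\begin{proof}
If $n=0$, then $G$ is finite and torsion-free, hence trivial, and both statements fail. So let $n\geqslant1$. Cohomological dimension does not increase on passing to subgroups, so refining the chain does not affect \ref{it:drop}. By Lemma~\ref{lem:refine}, we may assume that the factors $N_j/N_{j+1}$ are torsion-free Abelian.

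Suppose that \ref{it:betti} holds. This says that $\D\otimes_{k[G]}\partial$ is injective.

\begin{claim}
For some $i$, the map $\partial$ has a $k[N_i]$-linear left inverse.
\end{claim}

\begin{proof}
Add to $\partial$ the identity map of a finitely generated projective module, so that its domain becomes $k[G]^m$. Then embed its target as a summand of a free module, and keep only the finitely many coordinates in which the image is non-zero. The resulting map is still injective over $\D$, and a left inverse for it yields one for $\partial$. We may thus assume that $\partial\colon k[G]^m\to k[G]^l$ is given on row vectors by $v\mapsto vA$, for a matrix $A$ over $k[G]$.

By injectivity over $\D$, there is a matrix $B$ over $\D$ with $AB=I_m$. Apply Theorem~\ref{thm:retract} to the entries of $B$ to obtain $i$ and $\rho\colon S\to k[G]$, and let $\rho$ act on vectors coordinatewise. The map
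\[
    k[G]^l\to k[G]^m,\qquad w\mapsto\rho(wB)
\]
is left $k[N_i]$-linear, and it sends $vA$ to $\rho(vAB)=\rho(v)=v$.
\renewcommand\qedsymbol{$\diamond$}
\end{proof}

Each $P_r$ is projective over $k[N_i]$. By the claim, so is $P_{n-1}/\partial P_n$. Replacing $P_{n-1}$ by this quotient and deleting $P_n$ gives a projective resolution of $k$ over $k[N_i]$ of length $n-1$, which proves \ref{it:drop}.

For the converse we use the usual flatness argument (compare \cite[Lemma 3.4]{Fis}). If \ref{it:drop} holds, then $\h_n(N_i;\D_i)=0$. By Lemma~\ref{lem:ore}, $\D_j$ is the Ore localisation of the ring $\E_j=\bigoplus_{t\in T_j}\D_{j+1}t\cong\D_{j+1}\otimes_{k[N_{j+1}]}k[N_j]$, and so is flat over it. Together with Shapiro's lemma, this gives
\[
    \h_n(N_j;\D_j)\cong\D_j\otimes_{\E_j}\h_n(N_j;\E_j),
    \qquad
    \h_n(N_j;\E_j)\cong\h_n(N_{j+1};\D_{j+1}).
\]
Descending from $j=i-1$ to $j=0$, we find that $\h_n(G;\D)=0$.
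\end{proof}

\begin{rem}\label{rem:converse}
The proof that \ref{it:drop} implies \ref{it:betti} makes no use of the resolution. It also applies to any normal subgroup $N$ with $\cd_k(N)<n$ and $G/N$ countable and rationally solvable. Indeed, $N$ is a term of the chain $G\geqslant N\geqslant N\cap N_1\geqslant N\cap N_2\geqslant\cdots$, whose quotients embed in the groups $G/N\times G/N_i$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $k=\Q$ and a normal residual chain with poly-$\Z$ quotients. By Theorem~\ref{thm:exists}, $\D$ exists and $b_n^\D(G)=\bt{n}(G)$. If this number vanishes, Theorem~\ref{thm:main} provides $N=N_i$. The converse is Remark~\ref{rem:converse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
If $G$ is free-by-\{rationally solvable\}, then $\bt{2}(G)=0$ by Remark~\ref{rem:converse}. For the other direction, we use that a torsion-free group of rational cohomological dimension at most one is free \cite{Sta,Swa}. In particular, we may assume that $\cd_\Q(G)=2$. A finitely generated locally indicable group with $\cd_\Q(G)=2$ and $\bt{2}(G)=0$ is of type $\FP(\Q)$ \cite[Theorem 3.10]{JLi}. By Theorem~\ref{thm:main}, every normal residual chain of $G$ with rationally solvable quotients then has a term with $\cd_\Q(N_i)\leqslant1$, and this term is free. For the last assertion, use a chain with poly-$\Z$ quotients.
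\end{proof}

\end{document}
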